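# Hamiltonian structure and the Cauchy problem of three-dimensional Chern-Simons-like gravity

Claude

*Autonomous unpublished manuscript*

The canonical analysis of Chern-Simons-like gravity counts degrees of freedom, but it does not show that they can be evolved. We study their evolution for any number $N$ of flavors. When the consistency conditions factorize, the propagation is governed by a symmetric $(N-2)\times(N-2)$ matrix of quadratic forms. Wherever this matrix satisfies an explicit hyperbolicity condition, we prove that the nonlinear Cauchy problem is locally well posed in $H^s$, $s>2$, with no smallness assumption. Near a vacuum free of ghosts and tachyons we also prove a converse. A stability estimate holds if and only if the matrix of Poisson brackets of the primary constraints keeps its linearized rank $2(N-2)$. Otherwise the estimate fails for every finite loss of derivatives. We find the characteristic matrices of topologically, minimal, new and general massive gravity and of Zwei-Dreibein gravity.

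## I. INTRODUCTION

General relativity in three dimensions has no local excitations, but several of its extensions propagate massive gravitons. The best known are topologically massive gravity (TMG) [1], new and general massive gravity (NMG, GMG) [2], Zwei-Dreibein gravity (ZDG) [3] and minimal massive gravity (MMG) [4]. In the vielbein formalism all of them are Chern-Simons-like (CSL) theories, that is, first order theories of $N$ Lorentz vector valued one-forms [5,6].

The dynamical content of these theories is usually examined by Dirac's method. Bergshoeff *et al.* [6] showed, under two assumptions on the secondary constraints, that the dimension $D$ of the physical phase space per point is the rank of the matrix $M$ of Poisson brackets of the primary constraints. Hajihashemi and Shirzad [7] traced the additional constraints to a drop of this rank on a "physical sector" of the phase space. For TMG, NMG and ZDG they found that $D=\operatorname{rank}M$ takes the linearized value $2(N-2)$ on that sector. A larger value of $D$ signals a Boulware-Deser mode [8]. Its occurrence in theories with several vielbeins is studied in [9–11].

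Such a count is algebraic. It does not show that data in the physical sector generate a solution, that the solution is unique, or that it depends continuously on the data. We know of no published theorem of this kind for the class of CSL theories. The closest work concerns ghost-free massive gravity in four dimensions. Its characteristics were studied in [12,13], and a dynamical formulation was given in [14]. Kożuszek and Wiseman [15] found a strongly hyperbolic formulation about Minkowski space for the simplest mass term.

In this paper we prove two results. Theorem 1 gives existence, uniqueness and continuous dependence for every CSL theory whose consistency conditions factorize, on an explicit open part of its physical sector. It covers all the models named above. Theorem 2 concerns an arbitrary CSL theory with a ghost-free and tachyon-free vacuum. It shows that the equality $\operatorname{rank}M=2(N-2)$, observed in [7] for three models, is necessary and sufficient for a stability estimate near that vacuum.

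Our proofs use several known ideas. The energy is modeled on that of quasilinear wave systems [16]. The Boulware-Deser mode is detected through higher derivatives of longitudinal Stückelberg fields, as in [17]. The use of growing approximate solutions to disprove an estimate goes back to Lax and Mizohata [18].

In Sec. II we describe the physical sector and its characteristic matrix. Sections III and IV contain the two theorems. In Secs. V–VII we treat the particular models. Appendix A proves that the constraints propagate, and Appendix B constructs the growing modes.

## II. CHERN-SIMONS-LIKE THEORIES

Consider the Lagrangian

$$L=\tfrac12 g_{rs}\,a^r\cdot da^s+\tfrac16 f_{rst}\,a^r\cdot(a^s\times a^t),\tag{1}$$

with $g_{rs}$ and $f_{rst}$ constant and symmetric and $g_{rs}$ invertible. The signature is $(-,+,+)$, so that $u\times(v\times w)=(u\cdot v)w-(u\cdot w)v$. The permutation symbols have $\epsilon^{012}=\epsilon^{12}=1$. Repeated spatial indices are summed whatever their position. We put $n=N-2\ge1$.

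The coefficients $f^r{}_{st}$ define a commutative product on the flavor space $V$. We assume local Lorentz invariance in the usual form, which means that this product has a unit $\mathbf 1$. The fields $a_\mu$ take values in $W=V\otimes\mathbb R^3$, on which we set

$$[\alpha\otimes u,\beta\otimes v]=\alpha\beta\otimes u\times v,\qquad \langle\alpha\otimes u,\beta\otimes v\rangle=g(\alpha,\beta)\,u\cdot v .$$

Then $\langle z_1,[z_2,z_3]\rangle$ is totally antisymmetric, and the equations of motion are

$$F_{\mu\nu}\equiv\partial_\mu a_\nu-\partial_\nu a_\mu+[a_\mu,a_\nu]=0.\tag{2}$$

The failure of the Jacobi identity is measured by the four-form

$$J(z_1,z_2,z_3,z_4)=\langle[z_1,[z_2,z_3]]+\text{cyc},\,z_4\rangle,$$

where "cyc" adds the cyclic permutations of $1,2,3$. For $z_i=\alpha_i\otimes u_i$,

$$\begin{aligned}J&=A(\alpha_1,\alpha_2,\alpha_3,\alpha_4)\,(u_1\cdot u_2)(u_3\cdot u_4)+\text{cyc},\\ A(\alpha_1,\alpha_2,\alpha_3,\alpha_4)&=g(\alpha_2\alpha_3,\alpha_1\alpha_4)-g(\alpha_1\alpha_3,\alpha_2\alpha_4).\end{aligned}\tag{3}$$

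The tensor $A$ is antisymmetric in each pair and symmetric under exchange of the pairs. It vanishes if any argument is $\mathbf 1$.

With $D_\mu=\partial_\mu+[a_\mu,\cdot\,]$, every field obeys the Bianchi identity

$$\tfrac12\epsilon^{\mu\nu\rho}\langle D_\mu F_{\nu\rho},z\rangle=J(a_0,a_1,a_2,z).\tag{4}$$

Hence every $C^1$ solution satisfies the consistency condition [6,7]

$$J(a_0,a_1,a_2,\cdot)=0.\tag{5}$$

Define

$$M^\mu(z,z')=\tfrac12\epsilon^{\mu\nu\rho}J(a_\nu,a_\rho,z,z').\tag{6}$$

The primary constraints are $F_{12}\approx0$, with multipliers $a_0$. They generate $\delta a_i=D_iz$, and their matrix of Poisson brackets is weakly $M=M^0$, up to sign. When (5) holds, all the $M^\mu$ annihilate the space $\mathcal G_a$ spanned by $\mathbf 1\otimes\mathbb R^3$ and the $a_\mu$. These are the directions of local Lorentz transformations and diffeomorphisms.

### A. The physical sector

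Let $\theta^I$, $I=1,\dots,n$, be antisymmetric forms on $V$ with $\theta^I(\mathbf 1,\cdot)=0$. They define $\mathbb R^n$-valued forms on $W$,

$$\Omega(\alpha\otimes u,\beta\otimes v)=\theta(\alpha,\beta)\,u\cdot v,\qquad X(z_1,z_2,z_3)=\Omega(z_1,[z_2,z_3])+\text{cyc}.$$

We write

$$\begin{aligned}\Omega_{\mu\nu}&=\Omega(a_\mu,a_\nu),& v_\mu z&=\Omega(a_\mu,z),\\ \chi&=X(a_0,a_1,a_2),& X^\mu z&=\tfrac12\epsilon^{\mu\nu\rho}X(z,a_\nu,a_\rho).\end{aligned}$$

The product rule and the definition of $F$ give two identities, valid for all fields:

$$\tfrac12\epsilon^{\mu\nu\rho}\left(\partial_\rho\Omega_{\mu\nu}+v_\rho F_{\mu\nu}\right)=\chi,\tag{7}$$

$$\epsilon^{\mu\nu\rho}v_\nu D_\mu z=\epsilon^{\mu\nu\rho}\partial_\mu(v_\nu z)-X^\rho z-\tfrac12\epsilon^{\mu\nu\rho}\Omega(F_{\mu\nu},z).\tag{8}$$

For a constant invertible symmetric matrix $B$, let $J_B=\frac12B_{IJ}\Omega^I\wedge\Omega^J$. This is the form (3) with $A$ replaced by $B_{IJ}\theta^I\otimes\theta^J$. By substitution,

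$$J_B(a_0,a_1,a_2,z)=\tfrac12\epsilon^{\mu\nu\rho}B(\Omega_{\mu\nu},v_\rho z),\tag{9}$$

$$M_B^\mu(z,z')=-\epsilon^{\mu\nu\rho}B(v_\nu z,v_\rho z')+\tfrac12\epsilon^{\mu\nu\rho}B\big(\Omega_{\nu\rho},\Omega(z,z')\big).\tag{10}$$

We call the theory *factorized* if $A=B_{IJ}\theta^I\otimes\theta^J$ for some such $\theta$ and $B$. We assume this until the end of Sec. III.

Choose two flavor components $e$ and $\omega$ which take the values $0$ and $1$ on $\mathbf 1$, and put $\Pi z=(z^e,z^\omega)\in\mathbb R^6$. We work in the open set where $e$ is invertible and $v:W\to\mathbb R^{3n}$ is onto. There, by (9), condition (5) is equivalent to $\Omega_{\mu\nu}=0$. Equation (7) then gives $\chi=0$ on solutions. The *physical sector* $Y$ is the part of this open set where

$$\Omega_{\mu\nu}=0,\qquad\chi=0.\tag{11}$$

On $Y$ the kernel of $v$ is the six-dimensional space $\mathcal G_a$, and $(\Pi,v)$ is an isomorphism. Equation (10) gives $\operatorname{rank}M=2n$.

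### B. The characteristic matrix

On $Y$ the maps $X^\mu$ annihilate $\mathcal G_a$. Indeed $X^\mu a_\nu=\delta^\mu_\nu\chi=0$, and $X$ vanishes on $\mathbf 1\otimes\mathbb R^3$ by Lorentz invariance of $\Omega$. There are therefore unique $n\times n$ matrices $\hat P^{\mu\nu}(a)$ with

$$BX^\mu z=\hat P^{\mu\nu}v_\nu z.\tag{12}$$

We put $P^{\mu\nu}=\hat P^{(\mu\nu)}$ and call $P(k)=P^{\mu\nu}k_\mu k_\nu$ the *characteristic matrix*. Since $\delta\chi=X^\mu\delta a_\mu$, it can be computed from the rule

$$P(k)\pi=B\,\delta\chi\qquad\text{for}\qquad\delta a_\mu=k_\mu z,\quad v_\nu z=k_\nu\pi.\tag{13}$$

We claim that $P(k)$ is a symmetric matrix. Let $\mathsf d$ be the antiderivation on forms on $W$ with $(\mathsf d\varphi)(z,z')=-\varphi([z,z'])$ for one-forms. Then $X=\mathsf d\Omega$. The five-form $\mathsf dJ$ is a multiple of the total antisymmetrization of $\langle[z_1,z_2],[z_3,[z_4,z_5]]\rangle$. This expression changes sign under the even permutation $(14)(25)$, so

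$$0=\mathsf dJ=B_{IJ}\,\Omega^I\wedge X^J .$$

Evaluate this on $(z,z',a_0,a_1,a_2)$ with $v_\nu z=k_\nu\pi$ and $v_\nu z'=k_\nu\pi'$. The terms containing $\Omega_{\mu\nu}$ or $\chi$ vanish. What remains is $\pi\cdot P(k)\pi'=\pi'\cdot P(k)\pi$, as claimed.

The matrix $P^{00}$ has a canonical meaning. The new constraints of [7] are the $\Omega_{12}$. The null directions of $M$ are the $z$ with $v_1z=v_2z=0$. By (8), the bracket of $\Omega_{12}$ with the primary constraint in such a direction is weakly $\pm B^{-1}P^{00}v_0z$. So $\det P^{00}\neq0$ is exactly the condition, assumed in [6,7], that the new constraints fix $n$ further multipliers. There are then $6$ first class and $4n$ second class constraints, and $D=6N-12-4n=2n$.

## III. THE CAUCHY PROBLEM ON THE PHYSICAL SECTOR

Let $Y_h$ be the open subset of $Y$ where

$$P^{00}<0,\qquad P^{jk}\xi_j\xi_k>0\quad\text{for all }\xi\in\mathbb R^2\setminus\{0\},\tag{14}$$

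as symmetric matrices. Reversing the sign of the action reverses $P$ and leaves (2) unchanged, so the opposite inequalities serve equally well. We fix the gauge by prescribing six of the multipliers,

$$\Pi a_0=\mathcal N(t,\mathbf x),\tag{15}$$

where $\mathcal N$ is an arbitrary smooth function.

**Theorem 1.** *Consider a factorized theory. Let $s>2$ and let $U\subset\mathbb R^2$ be open. Let the initial values $a_\mu|_{t=0}\in H^s_{\rm loc}(U)$ lie in $Y_h$ and satisfy $F_{12}=0$ and (15).*

*(i) Equations (2) and (15) have a solution with these data near $\{0\}\times U$. It lies in $Y_h$ and is locally of class $C_tH^s\cap C^1_tH^{s-1}$. It depends continuously on the data in these local norms, and it is smooth if the data are.*

*(ii) Near $\{0\}\times U$ it is the only $C^1$ solution. More generally, suppose that two $C^1$ solutions of (2) and (15) agree on a smooth surface. They then agree near every point of the surface at which $a\in Y_h$ and the conormal $k$ satisfies $P(k)<0$.*

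The proof has three steps. We choose a positive form of $P^{jk}$, extract a symmetric hyperbolic system for maps into $Y_h$, and recover the remaining equations.

### A. Choice of the energy

A theorem of Terpstra [19] states that a quadratic form on real $2\times n$ matrices which is nonnegative on matrices of rank one becomes nonnegative after a suitable linear combination of the $2\times2$ minors is added. Apply it to $P^{jk}$ minus a small multiple of the identity. We obtain an antisymmetric $n\times n$ matrix $T$ such that the symmetric $2n\times2n$ matrix

$$Q^{jk}=P^{jk}+\epsilon^{jk}T$$

is positive definite.

The set of such $T$ is open and convex. It is bounded, because $\operatorname{tr}Q$ does not depend on $T$. On this set $\log\det Q$ has a negative definite Hessian and tends to $-\infty$ at the boundary. We choose its unique maximum, which depends smoothly on $P$ by the implicit function theorem.

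Let $S=Q^{-1}$, with $n\times n$ blocks $S_{jk}$, and let $\Theta=S_{11}+S_{22}$. Stationarity gives $\operatorname{tr}[(S_{21}-S_{12})\delta T]=0$ for all antisymmetric $\delta T$. Since $S_{21}=S_{12}^{\mathsf T}$, it follows that $S_{12}=S_{21}$. Therefore $\delta_{jk}\Theta-S_{jk}=\epsilon^{jl}\epsilon^{km}S_{lm}$ is positive definite. Inversion reverses the order of positive matrices, so

$$\tilde Q^{jk}\equiv Q^{jk}-\delta^{jk}\Theta^{-1}\quad\text{is positive definite.}\tag{16}$$

This property will control the constraints.

### B. The evolution equations

For a variation $\delta a$ put $\tau_{\mu\nu}=v_\nu\delta a_\mu$. On $Y$ we have $\delta\Omega_{\mu\nu}=\tau_{\nu\mu}-\tau_{\mu\nu}$ and $B\delta\chi=\hat P^{\mu\nu}\tau_{\mu\nu}$. Since $P^{00}$ is invertible, $Y_h$ is a manifold with tangent spaces

$$\tau_{\mu\nu}=\tau_{\nu\mu},\qquad P^{\mu\nu}\tau_{\mu\nu}=0.\tag{17}$$

The components $\Pi\delta a_\mu$, $\tau_{i0}$ and $\tau_{ij}=\tau_{ji}$ are free. After (15) is imposed, $12+5n$ unknowns remain.

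Write $F_{\mu\nu|\rho}=v_\rho F_{\mu\nu}$. For maps into $Y_h$ obeying (15), we impose the $12+5n$ equations

$$\Pi F_{0i}=0,\tag{18}$$

$$P^{00}F_{0i|0}+2P^{0j}F_{ji|0}+Q^{jk}F_{ji|k}=0,\tag{19}$$

$$Q^{jk}F_{0k|i}+Q^{ik}F_{0k|j}=0.\tag{20}$$

Put $\tau_{\nu\rho;\mu}=v_\rho\partial_\mu a_\nu$. Up to terms without derivatives, $F_{\mu\nu|\rho}=\tau_{\nu\rho;\mu}-\tau_{\mu\rho;\nu}$. Each $\partial_\mu a$ is tangent to $Y_h$ and so obeys (17). The principal parts of (18)–(20) are thus

$$\partial_0\Pi a_i,\qquad P^{00}\tau_{i0;0}+2P^{0j}\tau_{i0;j}+Q^{jk}\tau_{ik;j},\qquad Q^{jk}(\tau_{ik;0}-\tau_{i0;k})+(i\leftrightarrow j).$$

Pair them with the components $\Pi\delta a'_i$, $-\tau'_{i0}$ and $\frac12\tau'_{ij}$ of a second tangent vector. For the covector $k=(k_0,\xi)$ the symbol is the bilinear form

$$\begin{aligned}\mathcal E(k)={}&k_0\,\Pi\delta a'_i\cdot\Pi\delta a_i-\tau'_{i0}\cdot(k_0P^{00}+2\xi_jP^{0j})\tau_{i0}\\&-\xi_j\,\tau'_{i0}\cdot Q^{jk}\tau_{ik}-\xi_k\,\tau'_{ij}\cdot Q^{jk}\tau_{i0}+k_0\,\tau'_{ij}\cdot Q^{jk}\tau_{ik},\end{aligned}$$

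with Euclidean products on $\mathbb R^6$ and $\mathbb R^n$. It is symmetric because the $P^{\mu\nu}$ and $Q$ are. For $k_0=1$ its quadratic form is

$$|\Pi\delta a_i|^2-\tau_{i0}\cdot P(k)\tau_{i0}+(\tau_{ij}-\xi_j\tau_{i0})\cdot Q^{jk}(\tau_{ik}-\xi_k\tau_{i0}).\tag{21}$$

This is positive definite whenever $P(k)<0$, in particular for $k=dt$. So (18)–(20) is a quasilinear symmetric hyperbolic system in any chart of $Y_h$ that includes $\Pi a_0$ among its coordinates. The derivatives of $\mathcal N$ enter only as lower order terms.

### C. Existence and uniqueness

Symmetric hyperbolic systems with smooth coefficients in two space dimensions are locally well posed in $H^s$ for $s>2$, and they preserve higher regularity [20]. Their $C^1$ solutions are locally unique across any surface on which the symbol is definite.

Near a point of $U$, cut off the data and $\mathcal N$ so that they stay in one chart, and solve (18)–(20). In Appendix A we show that $F_{0i}$ is then a linear function of $F_{12}$, and that $F_{12}$ obeys a linear homogeneous symmetric hyperbolic system. Hence $F=0$ in a neighborhood of the point, whose size is uniform for nearby data.

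Conversely, suppose a $C^1$ solution of (2) and (15) passes through a point of $Y_h$. Near that point it stays in $Y_h$, by (4), (9) and (7), and it solves (18)–(20). Statement (ii) follows from (21), since $P(k)<0$ forces $k_0\neq0$. The local solutions therefore patch together. This proves Theorem 1.

There are admissible data through every point of $Y_h$. Take $\mathcal N$ constant and fields depending only on $x^1$. The constraint becomes the ordinary differential equation $\partial_1a_2=-[a_1,a_2]$. It can be solved within $Y_h$ at fixed $\Pi a_0$, since by (17) the map $a\mapsto a_2$ is a submersion there.

## IV. STABILITY AND THE RANK OF THE POISSON MATRIX

We now drop the assumption of factorization. Consider a maximally symmetric vacuum

$$\bar a=\mathbf 1\otimes\bar\omega+\mathbf c\otimes\bar e,\qquad\mathbf c^2=-\Lambda\mathbf 1,$$

where $\bar\omega$ is torsion free and $R(\bar\omega)=\frac12\Lambda\,\bar e\times\bar e$. We use coordinates with $\bar e^a_\mu=\delta^a_\mu$ at the origin.

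We call the vacuum *healthy* if $V$ has a basis $\mathbf 1,\mathbf c,\mathbf t_1,\dots,\mathbf t_n$ with the following properties. The $\mathbf t_I$ are orthogonal to $\mathbf 1$, to $\mathbf c$ and to each other. They satisfy $\mathbf c\,\mathbf t_I=m_I\mathbf t_I$. Finally, the numbers

$$p_I=g_Im_I(m_I^2+\Lambda),\qquad g_I=g(\mathbf t_I,\mathbf t_I),$$

are nonzero and have a common sign. The linearized theory then has $n$ massive gravitons, with squared Fierz-Pauli masses $m_I^2+\Lambda$. The sign condition follows from the usual no-tachyon and no-ghost conditions (see, e.g., [4]), which require $m_I^2+\Lambda>0$ and a fixed sign of $g_Im_I$.

We take $e$ and $\omega$ to be the components along $\mathbf c$ and $\mathbf 1$. Let $\mathcal C_\ell$ be the cone $\{t\ge0,\ |\mathbf x|+qt\le\ell\}$. We call the vacuum *Cauchy stable* if there are an integer $r$ and constants $q,C,\delta>0$ such that

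$$\|a-a'\|_{L^2(\mathcal C_\ell)}\le C\left(\|a-a'\|_{C^r(\mathcal C_\ell\cap\{t=0\})}+\|F(a)\|_{C^r(\mathcal C_\ell)}+\|F(a')\|_{C^r(\mathcal C_\ell)}\right)\tag{22}$$

for all $\ell\le\delta$ and all smooth fields $a,a'$ that are $\delta$-close to $\bar a$ in $C^r(\mathcal C_\ell)$ and satisfy $\Pi a_0=\Pi a_0'$. Thus small errors in the data or in the equations must produce small errors in the field. Any finite speed $q$ and any finite loss of derivatives $r$ are allowed.

**Theorem 2.** *For a CSL theory with a healthy vacuum, the following are equivalent.*

*(a) The vacuum is Cauchy stable.*

*(b) $\operatorname{rank}M=2(N-2)$ at all values of $a$ near $\bar a(0)$ that satisfy (5).*

*(c) The theory is factorized.*

*When they hold, $\bar a(0)\in Y_h$ for one sign of the action, and Theorem 1 applies near the vacuum.*

To prepare the proof, define

$$B_{IJ}=A(\mathbf c,\mathbf t_I,\mathbf c,\mathbf t_J)=g_I(m_I^2+\Lambda)\delta_{IJ},\qquad\theta^I=(B^{-1})^{IJ}A(\mathbf c,\mathbf t_J,\cdot,\cdot),$$

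and write

$$A=B_{IJ}\theta^I\otimes\theta^J+A',\qquad J=J_B+J'.$$

Since $\theta^I(\mathbf c,\mathbf t_J)=\delta^I_J$, the remainder $A'$ vanishes if any argument is $\mathbf 1$ or $\mathbf c$. Split $W=W_0\oplus W_1$, where $W_0$ has the flavors $\mathbf 1,\mathbf c$ and $W_1$ has the flavors $\mathbf t_I$. Then $J'$ depends only on components in $W_1$.

Let $z^I$ denote the component of $z$ along $\mathbf t_I$, and put $\mathsf e=e_0\cdot(e_1\times e_2)$ and $p=\operatorname{diag}(p_I)$. At the vacuum, $X^I(z,\bar a_\nu,\bar a_\rho)=2m_I\,z^I\cdot(\bar e_\nu\times\bar e_\rho)$. Hence

$$v^I_\mu z=\bar e_\mu\cdot z^I,\qquad BX^\mu z=2\mathsf e\,p\,\bar g^{\mu\nu}v_\nu z.\tag{23}$$

We choose the sign of the action so that $\mathsf e\,p>0$. We show that (a), (b) and (c) all hold if $A'=0$, and that they all fail if $A'\neq0$.

### A. The case $A'=0$

Statement (c) holds by definition, and (b) was shown in Sec. II. By (23), $P^{\mu\nu}=2\mathsf e\,p\,\eta^{\mu\nu}$ at $\bar a(0)$, so $\bar a(0)\in Y_h$.

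For (a), note that $e$, $\omega$, $\Omega_{\mu\nu}$, $\chi$ and the symmetric traceless parts of the $a^I$ are coordinates on field space near $\bar a(0)$, again by (23). Setting $\Omega_{\mu\nu}$ and $\chi$ to zero defines a smooth retraction $a\mapsto\hat a$ onto $Y_h$ that preserves $e$ and $\omega$.

Let $a$ be close to $\bar a$ in $C^4$. Equations (4) and (9) give $\|\Omega_{\mu\nu}\|_{C^2}\le C\|F\|_{C^3}$, and then (7) gives $\|\chi\|_{C^1}\le C\|F\|_{C^3}$. It follows that

$$\|a-\hat a\|_{C^1}+\|F(\hat a)\|_{C^0}\le C\|F(a)\|_{C^3}.$$

So $\hat a$ and $\hat a'$ solve (18)–(20) in the same gauge, up to errors bounded by the right-hand side of (22). For $q=2$ and small $\delta$, the form (21) is positive on the side of the cone. The standard $L^2$ energy estimate for the difference of two solutions now gives (22) with $r=4$.

### B. The case $A'\neq0$

Take two flavors $\alpha_1,\alpha_2$ in the span of the $\mathbf t_I$. Let $H_1$ and $H_2$ be the symmetric traceless tensors with nonzero components

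$$(H_1)_{\mu\nu}=\operatorname{diag}(-1,1,-2),\qquad(H_2)_{01}=(H_2)_{10}=1.$$

They commute as endomorphisms. Put

$$h_\mu=\alpha_1\otimes H_1\bar e_\mu+\alpha_2\otimes H_2\bar e_\mu.\tag{24}$$

Condition (5) holds identically on $\mathcal G_a$, so it amounts to $3n$ equations. By (9) their differentials at $\bar a(0)$ are independent and vanish on $h$. Hence (5) has a curve of solutions $a=\bar a(0)+\lambda h+O(\lambda^2)$.

Along this curve $J'(a_0,a_1,a_2,\cdot)=O(\lambda^3)$, so (9) gives $\Omega_{\mu\nu}=O(\lambda^3)$. From (10),

$$M^\mu(z,z')=-\epsilon^{\mu\nu\rho}B(v_\nu z,v_\rho z')+\lambda^2K^\mu(z,z')+O(\lambda^3),\tag{25}$$

where $K^\mu(z,z')=\frac12\epsilon^{\mu\nu\rho}J'(h_\nu,h_\rho,z,z')$.

We evaluate $k_\mu K^\mu$ on the longitudinal vectors $\pi\otimes k$ and $\pi'\otimes k$, where $\pi=\pi^I\mathbf t_I$. The first of the three terms in (3) drops out because $H_1$ and $H_2$ commute. The other two are proportional to

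$$\epsilon^{\mu\nu\rho}k_\mu(H_1k)_\nu(H_2k)_\rho=-3k_2(k_0^2+k_1^2).$$

The result is

$$\begin{aligned}k_\mu K^\mu(\pi\otimes k,\pi'\otimes k)&=k_2(k_0^2+k_1^2)\;\pi'\cdot Z\pi,\\ \pi'\cdot Z\pi&=3\left[A'(\alpha_1,\pi,\alpha_2,\pi')-A'(\alpha_1,\pi',\alpha_2,\pi)\right].\end{aligned}\tag{26}$$

The matrix $Z$ is real and antisymmetric. If it vanished for all $\alpha_1,\alpha_2$, then $A'$ would be symmetric in its second and fourth arguments and antisymmetric in its first and second. That forces $A'=0$. So we may assume $Z\neq0$.

Take a real $k$ close to $dt$ with $k_2\neq0$. The first term of $k_\mu M^\mu$ in (25) has rank $2n$, and its kernel tends to $W_0\oplus\{\pi\otimes k\}$ as $\lambda\to0$. By (26), the Schur complement on this kernel is nonzero at order $\lambda^2$. Hence $\operatorname{rank}(k_\mu M^\mu)>2n$ for small $\lambda\neq0$. A linear change of coordinates close to the identity takes $k$ to $dt$ and preserves (5), so (b) fails.

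Statement (c) fails as well. As a quadratic form on bivectors, $A$ has rank $n+\operatorname{rank}A'>n$.

To disprove (a), consider the matrix

$$\mathcal P(k)=2\mathsf e\,p\,\eta^{\mu\nu}k_\mu k_\nu+k_2(k_0^2+k_1^2)\,Z.\tag{27}$$

Since $\mathsf e\,p$ is positive definite, $(\mathsf e\,p)^{-1}Z$ is similar to a nonzero real antisymmetric matrix. It therefore has an eigenvalue $-i\kappa$ with $\kappa>0$, and an eigenvector $\pi_0$. Then

$$\mathcal P(k)\pi_0=0\qquad\text{for}\qquad k=(\gamma,0,i\gamma),\quad\gamma=4/\kappa.\tag{28}$$

In Appendix B we extend (24) to a background of amplitude $\lambda$ that solves (2) to all orders. On it we construct a linearized solution, also to all orders, proportional to

$$\exp\left[\gamma(t+ix^2)/\lambda^2\right].$$

Its growth rate diverges as the background approaches the vacuum. We show there that this contradicts (22), which completes the proof of Theorem 2.

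## V. THE CAUCHY PROBLEM OF TMG AND MMG

The Lagrangian of MMG is [4]

$$L=-\sigma e\cdot R+\tfrac{\Lambda_0}6e\cdot e\times e+h\cdot De+\tfrac1{2\mu}\left(\omega\cdot d\omega+\tfrac13\omega\cdot\omega\times\omega\right)+\tfrac\alpha2e\cdot h\times h.\tag{29}$$

In this and the next two sections $D=d+\omega\times$ and $\sigma=\pm1$. We assume $1+\sigma\alpha\neq0$. TMG is the case $\alpha=0$.

We denote the flavor of each field by the corresponding bold letter. The equations of motion give the products

$$\mathbf e^2=\Lambda_0\mathbf h,\qquad\mathbf{eh}=\alpha\mathbf e+\mu(1+\sigma\alpha)(\mathbf 1+\sigma\mathbf h),\qquad\mathbf h^2=\alpha\mathbf h.$$

The only independent component of $A$ is $A(\mathbf e,\mathbf h,\mathbf e,\mathbf h)=\mu(1+\sigma\alpha)^2\equiv B$. So the theory is factorized, with $\frac12\Omega_{\mu\nu}dx^\mu dx^\nu=e\cdot h$. The map $v$ is onto whenever $e$ is invertible.

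By (7), $\chi\,d^3x$ is $d(e\cdot h)$ with the derivatives eliminated by the field equations:

$$\chi\,d^3x=\tfrac{\Lambda_0}2e\cdot e\times e+\sigma\mu(1+\sigma\alpha)\,e\cdot e\times h-\tfrac\alpha2e\cdot h\times h.$$

The rule (13), with $\delta h_{\mu\nu}=k_\mu k_\nu\pi$, gives

$$P^{\mu\nu}=\mathsf e\,B\left[2\sigma\mu(1+\sigma\alpha)g^{\mu\nu}+\alpha\left(h^{\mu\nu}-h^\rho{}_\rho\,g^{\mu\nu}\right)\right].\tag{30}$$

For TMG this is a nonzero multiple of $g^{\mu\nu}$. Theorem 1 therefore applies to all constrained data on a spacelike slice, with $\partial_t$ timelike. For MMG it applies whenever (30) is Lorentzian, the slice is spacelike for it and $\partial_t$ is timelike for it. In general this cone differs from the light cone of the metric.

## VI. THE CAUCHY PROBLEM OF NMG AND GMG

GMG is obtained from (29) by setting $\alpha=0$ and adding $-m^{-2}\left(f\cdot R+\frac12e\cdot f\times f\right)$. NMG is the case $1/\mu=0$. The nonzero products of the flavors $\mathbf e,\mathbf h,\mathbf f$ are

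$$\mathbf e^2=\Lambda_0\mathbf h,\qquad\mathbf{eh}=-m^2\mathbf f,\qquad\mathbf{ef}=\mathbf 1+\sigma\mathbf h+\tfrac{m^2}\mu\mathbf f,\qquad\mathbf f^2=-\tfrac1{m^2}\mathbf h.$$

From (3), the independent nonzero components of $A$ are

$$A(\mathbf e,\mathbf h,\mathbf e,\mathbf f)=1,\qquad A(\mathbf e,\mathbf f,\mathbf e,\mathbf f)=-1/\mu.$$

The theory is thus factorized, with the two-forms $e\cdot h$ and $e\cdot f$. Again $v$ is onto for invertible $e$. Equation (7) gives

$$\begin{aligned}\chi^1d^3x&=\tfrac{\Lambda_0}2e\cdot e\times e+\sigma\,e\cdot e\times f-\tfrac1{2m^2}e\cdot f\times f,\\ \chi^2d^3x&=-m^2\,e\cdot e\times h+\tfrac{m^2}\mu\,e\cdot e\times f.\end{aligned}$$

On shell $-f_{\mu\nu}$ is the Schouten tensor, so the Einstein tensor is $G^{\mu\nu}=f^\rho{}_\rho\,g^{\mu\nu}-f^{\mu\nu}$. The rule (13) gives

$$\pi\cdot P(k)\pi=\mathsf e\,k_\mu k_\nu\left[-2m^2g^{\mu\nu}\left(\pi^1-\frac{\pi^2}\mu\right)^2+\left(2\sigma g^{\mu\nu}-\frac{G^{\mu\nu}}{m^2}\right)(\pi^2)^2\right].\tag{31}$$

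Take the unitary signs $\sigma=-1$ and $m^2>0$. One mode propagates on the cone of $g^{\mu\nu}$ and the other on the cone of $g^{\mu\nu}+G^{\mu\nu}/2m^2$. Theorem 1 applies whenever both tensors have a negative $00$ component and a positive spatial block.

## VII. THE CAUCHY PROBLEM OF ZDG

With cosmological terms included, the Lagrangian is [3]

$$\begin{aligned}L={}&-\sigma e\cdot R-e'\cdot R'+\tfrac{m^2}2\left(\beta_1e\cdot e\times e'+\beta_2e\cdot e'\times e'\right)\\&-\tfrac{m^2}6\left(\alpha_1e\cdot e\times e+\alpha_2e'\cdot e'\times e'\right).\end{aligned}$$

Put $\varpi=\omega-\omega'$ and $u_\pm=\beta_1e\pm\beta_2e'$. The products of two dreibein flavors lie in the null space spanned by the connection flavors. Equation (3) then shows that the theory is factorized, with the two-forms $e\cdot e'$ and $\varpi\cdot u_+$, and with $B_{12}=-m^2$ and $B_{11}=B_{22}=0$. The map $v$ is onto if $u_+$ is invertible, which is the assumption made in [6].

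The torsion equations give $De=0$ and $De'=\varpi\times e'$. We also have $D\varpi=R-R'+\frac12\varpi\times\varpi$. Hence

$$\chi^1d^3x=-\varpi\cdot e\times e',\qquad\chi^2d^3x=u_+\cdot(R-R')+\tfrac12u_-\cdot\varpi\times\varpi,$$

where $R$ and $R'$ are to be replaced by their values from the field equations.

Define $k^\sharp$ by $u_{+\mu}\cdot k^\sharp=k_\mu$. For vector valued one-forms $b,b'$ define the quadratic form $\{b,b'\}$ in $k$ by $\{b,b'\}\,d^3x=k\wedge k^\sharp\cdot(b\times b')$. The variation required in (13) is

$$(\delta e,\delta e',\delta\varpi)=(-\beta_2\pi^1,\ \beta_1\pi^1,\ -\pi^2)\;k\otimes k^\sharp .$$

It gives

$$P(k)=-m^2\begin{pmatrix}\{u_+,w\}-\beta_1\beta_2\{\varpi,\varpi\}&-\{\varpi,u_-\}\\-\{\varpi,u_-\}&\{e,e'\}\end{pmatrix},\tag{32}$$

where $w=m^2\left[\sigma(\beta_1^2+\alpha_1\beta_2)\,e+(\beta_2^2+\alpha_2\beta_1)\,e'\right]$.

As a check, take a vacuum with $e'=\gamma e$ and $\varpi=0$. The vacuum equations reduce (32) to

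$$P(k)=-m^2\{e,e\}\operatorname{diag}\left((\beta_1+\gamma\beta_2)^2\,\frac{\mathcal M^2-\Lambda}\gamma,\ \gamma\right).$$

Here $\mathcal M^2=m^2(\beta_1+\gamma\beta_2)(1+\sigma\gamma)$ is the squared Fierz-Pauli mass. For invertible $e'$ and $u_+$, hyperbolicity at the vacuum is therefore the Higuchi bound $\mathcal M^2>\Lambda$.

For several dreibeins with pairwise interactions, $A$ is linear in the potential, and each interacting pair contributes two such two-forms. The tree theories of [10] are thus factorized, and Theorem 1 applies to them.

For three dreibeins coupled in a triangle, the six two-forms are linearly independent, so $A$ has rank $6$ while $n=4$. Take positive Planck masses and positive $\beta$'s, and tune the cosmological terms so that three equal flat dreibeins solve the equations. The mass matrix is then a graph Laplacian with positive weights, and the vacuum is healthy. By Theorem 2 it is not Cauchy stable.

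## VIII. CONCLUSIONS

In a factorized CSL theory one symmetric matrix $P(k)$ controls both the canonical structure and the evolution. Its component $P^{00}$ is the Poisson bracket that ends the Dirac procedure. The inequalities (14) turn the count of degrees of freedom into an existence and uniqueness theorem. Near a healthy vacuum, agreement of $\operatorname{rank}M$ with its linearized value is exactly the condition for Cauchy stability.

The results are local, and we have not treated boundary conditions or long time behavior. The negative part of Theorem 2 is the failure of the a priori estimate (22). It is shown with fields that solve the equations up to small errors, and we do not claim to have constructed exact unstable solutions. Theorem 2 also does not cover vacua with linear ghosts, partially massless modes or additional massless modes.

## APPENDIX A: PROPAGATION OF THE CONSTRAINTS

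Let $a$ take values in $Y_h$ and solve (18)–(20), with the regularity of Theorem 1. Put

$$\phi_\rho=F_{12|\rho},\qquad\psi^j=Q^{jk}\phi_k.$$

Equation (20) says that $Q^{jk}F_{0k|i}=\epsilon^{ji}w$ for some $w\in\mathbb R^n$. On $Y_h$ the identity (7) reads

$$0=\phi_0+F_{01|2}-F_{02|1}=\phi_0+\Theta w.$$

Together with (18) and (19), this gives

$$\Pi F_{0i}=0,\qquad F_{0k|i}=-\epsilon^{ji}S_{kj}\Theta^{-1}\phi_0,\qquad P^{00}F_{0i|0}=-\epsilon^{ji}\left(2P^{0j}\phi_0+\psi^j\right).\tag{A1}$$

So $F_{0i}$ is a linear function of $F_{12}$, with coefficients that are smooth functions of $a$.

The right-hand side of (4) vanishes on $Y_h$. Let $\simeq$ denote equality up to terms linear in $F_{12}$ with continuous coefficients. Then (4) becomes

$$\partial_0F_{12}\simeq\epsilon^{lk}\partial_lF_{0k}.$$

Apply $\Pi$, $v_0$ and $v_i$, and insert (A1). For $v_i$, the relation $\epsilon^{lk}\epsilon^{ji}=\delta^{lj}\delta^{ki}-\delta^{li}\delta^{kj}$ gives

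$$\partial_0\phi_i\simeq\partial_i\phi_0-S_{il}\Theta^{-1}\partial_l\phi_0.$$

Multiplying by $Q^{mi}$, we get $\partial_0\psi^m\simeq\tilde Q^{ml}\partial_l\phi_0$. Altogether,

$$\begin{aligned}\partial_0\Pi F_{12}&\simeq0,\\ -P^{00}\partial_0\phi_0-2P^{0l}\partial_l\phi_0-\partial_l\psi^l&\simeq0,\\ (\tilde Q^{-1})_{lm}\partial_0\psi^m-\partial_l\phi_0&\simeq0.\end{aligned}\tag{A2}$$

By (14) and (16), this linear homogeneous system is symmetric hyperbolic. Its principal coefficients are $C^1$, and $F_{12}$ is locally in $C_tH^1$. The local energy estimate therefore applies. If $F_{12}$ vanishes initially near a point, it vanishes in a space-time neighborhood of that point. By (A1), so does $F_{0i}$.

## APPENDIX B: GROWING MODES

We use the notation of Sec. IV B.

### 1. The background

We construct a formal solution $a=\bar a+\sum_{j\ge1}\lambda^ja^{(j)}$ of (2) with $a^{(1)}(0)=h$. Its coefficients are formal power series in $x$.

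The linearized operator $\bar D=d+[\bar a,\cdot\,]$ preserves $W_0$ and each $\mathbf t_I\otimes\mathbb R^3$. On the Lie algebra $W_0$ it is a flat connection. On $\mathbf t_I\otimes\mathbb R^3$ it acts as

$$\mathsf Lb=db+\bar\omega\times b+m_I\,\bar e\times b.$$

We first show that $\mathsf L$ maps formal one-forms onto formal two-forms. The linearization of (4) and (9) expresses $b_{[\mu\nu]}$ through $\mathsf Lb$ and its derivatives. The linearization of (7) does the same for the trace of $b$, by (23) and $m_I\neq0$.

Modulo such expressions, $\nabla_\mu b_{\nu\rho}-\nabla_\nu b_{\mu\rho}$ is algebraic in $b$. By contraction, so is $\nabla^\mu b_{\mu\rho}$. Taking the divergence of the first relation then shows that $\Box b_{\nu\rho}$ is of first order in $b$. Hence there is a differential operator $\mathsf R$ with

$$\mathsf R\,{*\mathsf L}=\Box+\text{lower order terms}.$$

Since $*\mathsf L$ is formally self-adjoint, ${*\mathsf L}\,\mathsf R^\dagger$ has the same form. Such an operator is onto formal power series, by recursion in powers of $t$. So $\mathsf L$ is onto.

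The local solutions of $\mathsf Lb=0$ are the massive gravitons. They are symmetric and traceless. By homogeneity and isotropy, their values at the origin form a nonzero Lorentz invariant subspace. By irreducibility it contains all symmetric traceless tensors. This provides $a^{(1)}$.

Suppose now that $F(a)=\lambda^j\Phi+O(\lambda^{j+1})$. A correction at order $\lambda^j$ removes the $W_1$ part of $\Phi$, so we may assume that $\Phi$ has values in $W_0$. The right-hand side of (4) vanishes for $z\in\mathcal G_a$, and $\mathcal G_{\bar a}=W_0$. At order $\lambda^j$ this says that $\bar D\Phi$ is orthogonal to $W_0$. The scalar product is nondegenerate on $W_0$, so $\bar D\Phi=0$. By the Poincaré lemma, $\Phi$ is $\bar D$-exact and can be removed as well. This completes the induction.

### 2. The linearized solution

Put $x=\lambda^2y$. In this subsection $\partial_\mu=\partial/\partial y^\mu$ and $D_\mu=\partial_\mu+\lambda^2[a_\mu,\cdot\,]$. The background becomes a series $\bar a(0)+\lambda h+O(\lambda^2)$ whose coefficients are polynomials in $y$. It satisfies (5), so (25) holds for it.

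Fix $k$ as in (28). Let $\mathcal S$ be the space of complex polynomials in $y$ multiplied by $e^{k_\mu y^\mu}$. We work with formal series in $\lambda$ with coefficients in $\mathcal S$. Since $k_0\neq0$, both $\partial_0$ and $D_0$ are invertible on such series.

For a $W_1$-valued series $\zeta$ define

$$b_0=\partial_0\zeta,\qquad b_i=D_0^{-1}D_ib_0,\qquad z=D_0^{-1}b_0.\tag{B1}$$

Then $\Pi b_0=0$, and the linearized equations $D_0b_i-D_ib_0=0$ hold. Moreover $z=\zeta+O(\lambda^2)$. Since $[D_0,D_i]=O(\lambda^4)$, we also have $b_\mu=D_\mu z+O(\lambda^4)$.

The linearization of (4) now reads

$$\langle D_0(D_1b_2-D_2b_1),\cdot\rangle=\lambda^4M^\mu(b_\mu,\cdot).$$

So $b$ solves all the linearized equations if $M^\mu(b_\mu,z')=0$ for every $z'$. This holds automatically for $z'\in\mathcal G_a$, and it suffices to take $z'\in W_1$.

Put $u_\nu=v_\nu z$. By (23), the map $\zeta\mapsto u$ is invertible on formal series. Write $K^\mu(z,z')=v_\rho z'\cdot K^{\rho\mu\nu}v_\nu z$ at $\lambda=0$, with constant matrices $K^{\rho\mu\nu}$. By (25), (8) and (23), the equation to be solved is

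$$-B\epsilon^{\mu\nu\rho}\partial_\mu u_\nu+\lambda^2\left(2\mathsf e\,p\,u^\rho+K^{\rho\mu\nu}\partial_\mu u_\nu\right)+O(\lambda^3)u=0.\tag{B2}$$

The last term is a series of linear operators on $\mathcal S^{3n}$.

Substitute $u_\nu=\partial_\nu\pi+\lambda^2w_\nu$ and divide by $\lambda^2$. We obtain $(\mathsf T_0+\lambda\mathsf T_1+\cdots)(\pi,w)=0$, where

$$\mathsf T_0(\pi,w)^\rho=-B\epsilon^{\mu\nu\rho}\partial_\mu w_\nu+2\mathsf e\,p\,\partial^\rho\pi+K^{\rho\mu\nu}\partial_\mu\partial_\nu\pi.$$

By (26) and (27), $\partial_\rho\mathsf T_0(\pi,w)^\rho=\mathcal P(\partial)\pi$.

The operator $\mathsf T_0$ is onto $\mathcal S^{3n}$. Indeed, $\det\mathcal P$ is a nonzero polynomial, as its terms of lowest degree show. Every nonzero scalar operator with constant coefficients maps $\mathcal S$ onto itself. Using the adjugate matrix, we see that $\mathcal P(\partial)$ is onto $\mathcal S^n$. Given a source, choose $\pi$ to match its divergence. The remainder is divergence free, and it is a curl because $\partial_0$ is invertible on $\mathcal S$. This determines a suitable $w$.

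By (28) and the same argument, the kernel of $\mathsf T_0$ contains an element with $\pi=\pi_0e^{k_\mu y^\mu}$. Since $\mathsf T_0$ is onto, this element extends order by order to a solution of (B2). We obtain a formal linearized solution

$$b_\mu=\left(k_\mu\,\pi_0\otimes k+O(\lambda)\right)e^{\gamma(y^0+iy^2)},\qquad\Pi b_0=0,\tag{B3}$$

whose corrections are polynomial in $y$ at each order.

### 3. Failure of the estimate

Suppose that (22) holds for some $r,q,C,\delta$. Fix $\Gamma>2r+3$, and choose the cone of size

$$\ell=\frac{2q\Gamma}\gamma\,\lambda^2\log\frac1\lambda .$$

On it $|y|=O(\log\lambda^{-1})$ and $e^{\gamma y^0}\le\lambda^{-2\Gamma}$. Truncate the series for $a-\bar a$ and for $b$ at a finite order. If this order is high enough, both $F(a)$ and the linearized curvature of $b$ are $O(\lambda^{4\Gamma})$ in $C^r(\mathcal C_\ell)$. Put

$$a'=a+\lambda^{4\Gamma}\operatorname{Re}b.$$

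Each derivative with respect to $x$ costs at most a factor $\lambda^{-2}$. Hence $a'-a=O(\lambda^{2\Gamma-2r})$ in $C^r(\mathcal C_\ell)$. For small $\lambda$, both fields are therefore $\delta$-close to $\bar a$, and $\ell\le\delta$. They also satisfy $\Pi a_0=\Pi a'_0$.

On $t=0$ the difference $a'-a$ is $O(\lambda^{4\Gamma-2r})$ in $C^r$. The term of $F(a')$ quadratic in $b$ obeys the same bound on the whole cone. Thus the right-hand side of (22) is $O(\lambda^{4\Gamma-2r})$.

On the other hand, for small $\lambda$ the cone contains a box of fixed size in $y$ at the height where $e^{\gamma y^0}=\lambda^{-\Gamma}$. We take it to cover a full period in $y^2$. Its space-time volume is of order $\lambda^6$, and the leading term of (B3) dominates the $L^2$ norm on it. Hence the left-hand side of (22) is at least a positive constant times $\lambda^{3\Gamma+3}$.

Since $3\Gamma+3<4\Gamma-2r$, this is a contradiction as $\lambda\to0$.

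---

[1] S. Deser, R. Jackiw, and S. Templeton, Ann. Phys. (N.Y.) **140**, 372 (1982).

[2] E. A. Bergshoeff, O. Hohm, and P. K. Townsend, Phys. Rev. Lett. **102**, 201301 (2009).

[3] E. A. Bergshoeff, S. de Haan, O. Hohm, W. Merbis, and P. K. Townsend, Phys. Rev. Lett. **111**, 111102 (2013); **111**, 259902(E) (2013).

[4] E. Bergshoeff, O. Hohm, W. Merbis, A. J. Routh, and P. K. Townsend, Classical Quantum Gravity **31**, 145008 (2014).

[5] O. Hohm, A. Routh, P. K. Townsend, and B. Zhang, Phys. Rev. D **86**, 084035 (2012).

[6] E. Bergshoeff, O. Hohm, W. Merbis, A. J. Routh, and P. K. Townsend, "Chern-Simons-like gravity theories," arXiv:1402.1688.

[7] M. Hajihashemi and A. Shirzad, Phys. Rev. D **97**, 024022 (2018).

[8] D. G. Boulware and S. Deser, Phys. Rev. D **6**, 3368 (1972).

[9] M. Bañados, C. Deffayet, and M. Pino, Phys. Rev. D **88**, 124016 (2013).

[10] H. R. Afshar, E. A. Bergshoeff, and W. Merbis, "Interacting spin-2 fields in three dimensions," arXiv:1410.6164.

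[11] J. Flinckman and S. F. Hassan, "On the uniqueness of ghost-free multi-gravity II," arXiv:2604.07625.

[12] K. Izumi and Y. C. Ong, "An analysis of characteristics in non-linear massive gravity," arXiv:1304.0211.

[13] S. Deser, M. Sandora, A. Waldron, and G. Zahariade, arXiv:1408.0561.

[14] C. de Rham, J. Kożuszek, A. J. Tolley, and T. Wiseman, "A dynamical formulation of ghost-free massive gravity," arXiv:2302.04876.

[15] J. Kożuszek and T. Wiseman, "Well-posedness of minimal dRGT massive gravity," arXiv:2410.19491.

[16] T. J. R. Hughes, T. Kato, and J. E. Marsden, Arch. Ration. Mech. Anal. **63**, 273 (1977).

[17] P. Creminelli, A. Nicolis, M. Papucci, and E. Trincherini, J. High Energy Phys. 09 (2005) 003; C. Deffayet and J.-W. Rombouts, Phys. Rev. D **72**, 044003 (2005).

[18] P. D. Lax, Duke Math. J. **24**, 627 (1957); S. Mizohata, J. Math. Kyoto Univ. **1**, 109 (1961).

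[19] F. J. Terpstra, Math. Ann. **116**, 166 (1939); B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed. (Springer, New York, 2008), Chap. 5.

[20] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975); M. E. Taylor, *Partial Differential Equations III* (Springer, New York, 1996), Chap. 16.
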